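\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{e}}

\begin{document}
\title{Self-stabilizing computation in chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic chemical reaction networks (CRNs), like the closely related population protocols, can simulate Turing machines quickly. The known simulations need a prescribed initial configuration, and they need certain species to be absent at the right moments. A few stray molecules can defeat them.

We show that neither requirement is necessary. For every Turing machine using polynomial time and linear space there is a finite CRN, independent of the number $n$ of molecules, that runs the machine on the proportions of its inputs, read to precision $n^{-1/2}\,\mathrm{polylog}\,n$. With high probability it reaches the answer in polylogarithmic time from \emph{every} initial configuration, while an adversary rewrites $f=O(\sqrt{n\log\log n})$ molecules per unit of time. Against any asymptotically stronger adversary, no finite CRN can do this for any nontrivial predicate, not even for majority.

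Thus all nontrivial computable predicates of the input proportions have the same fault threshold. Just above the threshold, their optimal recovery time is $\exp(\Theta(f^2/n))$.
\end{abstract}

\section{Introduction}

\subsection{Background of the field}

A chemical reaction network (CRN) is a finite list of reactions, such as $A+B\to C+B$, executed by molecules that collide at random~\cite{Gil}. When each reaction has two reactants and two products, a CRN is a population protocol~\cite{AADFP} with randomized transitions. A basic question about both models is whether so little structure suffices for fast, reliable, general computation.

Angluin, Aspnes, and Eisenstat~\cite{AAEleader} and Soloveichik, Cook, Winfree, and Bruck~\cite{SCWB} simulated Turing machines efficiently, given exactly one copy of a leader molecule. The first of these papers asked whether a uniform initial state would do. Doty~\cite{Doty} identified the main obstacle: if all species initially present have count $\Omega(n)$, then all producible species reach count $\Omega(n)$ in constant time. Doty and Soloveichik~\cite{DS} built on this to show that stable leader election takes linear time. Kosowski and Uzna\'nski~\cite{KU} nevertheless elected a leader in polylogarithmic time with high probability. When the number of states may grow with $n$, even stable word-RAM simulation is now known~\cite{GGSram}.

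These constructions rely on a correct start and on the absence of faults. Under a continuing stream of faults, the known fast protocols solve particular problems. The three-state approximate majority protocol tolerates $o(\sqrt n)$ Byzantine agents~\cite{AAEmaj}, and variants tolerate leak reactions~\cite{AAL}. Busch and Kowalski~\cite{BK} compute majority despite linearly many Byzantine agents, using initialized counters whose size grows with $n$. Aspnes and Ruppert~\cite{AR} list Byzantine tolerance for more general problems as open.

The situation is similar for \emph{self-stabilization}, by which we mean recovery, with high probability, from an arbitrary configuration. Dudek and Kosowski~\cite{DK} achieve it with constantly many states for detecting a source and for broadcasting a bit. The fast protocols for majority use a growing number of states~\cite{ATU,BBHK,GGSbuf}. The most recent, due to G\k{a}sieniec, Grodzicki, and Stachowiak~\cite{GGSbuf}, reaches unanimity with $O(\log\log n)$ states, given an estimate of $n$ and a constant relative bias.

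Deterministic mass-action kinetics is also Turing universal~\cite{FLBP}, even with bounded and perturbed concentrations~\cite{CR}. Those results require suitably prepared initial concentrations.

\subsection{Focus of this paper}

Informally, our main theorem says that a finite CRN can run a general algorithm quickly with no leader, no initialization, and no knowledge of $n$, under constant attack. Each molecule carries a fixed input type, and the algorithm is run on the proportions of these types. Everything else is chosen at time $0$ by an adversary, who then watches the system and rewrites $f$ molecules per unit of time. For $f=o(\sqrt{n\log n})$, we prove that all but an $\varepsilon$ fraction of the molecules show the right answer after time
\[
(e^{f^2/n}\log n)^{O(1)} .
\]
Our second theorem shows that time $e^{\Omega(f^2/n)}$ is necessary, for every CRN and every nontrivial predicate. We point out three consequences.
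\begin{enumerate}
\item Fault tolerance is all or nothing. If $f=O(\sqrt{n\log\log n})$, every computable predicate of the proportions can be recovered in polylogarithmic time. Otherwise no nontrivial predicate can.
\item Every language decidable simultaneously in polynomial time and linear space can be decided in polylogarithmic time despite $O(\sqrt{n\log\log n})$ Byzantine agents, or leaks at that total rate. The input is a string of length $\Theta(\log n)$ written in the leading digits of a proportion.
\item Majority with a gap of $\sqrt n\,\mathrm{polylog}\,n$ molecules has a self-stabilizing protocol with constantly many states and polylogarithmic time. To our knowledge this is new even for $f=0$.
\end{enumerate}

Both the input and the output are approximate, and this is inherent. If $\sqrt n$ Byzantine agents can lie about their inputs, proportions cannot be read to precision $o(n^{-1/2})$; see~\cite{BK}. A unanimous output would require $\Omega(\log\log n)$ states even for majority~\cite{GGSbuf}, by an argument descended from Doty's theorem.

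Several components of the construction have precedents. The clock is the May--Leonard cycle~\cite{ML} in the form of Guckenheimer and Holmes~\cite{GH}. Noise is known to give such cycles a logarithmic period~\cite{SH}, and networks of them can realize finite automata~\cite{AP}. Cyclic competition drives the protocols of~\cite{DK,KU}, and three-phase chemical registers appear in~\cite{JRP}. We also borrow the use of attracting targets to iterate a map~\cite{Bra}, real-valued stacks~\cite{SS}, waiting for a metastable latch~\cite{Seitz}, tuples of states that represent products~\cite{BFK,HH}, and the type of adversary studied for consensus in~\cite{DGMSS}. What is new is a design that works from every configuration under adversarial perturbation, together with an algebraic obstruction showing that its tolerance is optimal.

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:upper} proves the main theorem, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:concl} lists open questions. The appendices contain the estimates that connect the stochastic CRN to a differential equation.

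\section{Preliminaries}\label{sec:prelim}

\subsection{Chemical reaction networks with inputs}

The set of species is $\Lambda=\{0,\dots,d\}\times Q$, with $Q$ finite. The first component of a species is its \emph{type} and the second is its \emph{work state}. Each species has an \emph{output} in $\{0,1\}$. There are finitely many reactions $A+B\to A'+B'$, each with a positive rate constant, where $A'$ has the type of $A$ and $B'$ has the type of $B$. The number $n$ of molecules is therefore constant, so these CRNs respect finite density in the sense of~\cite{Doty}.

The \emph{input} of a configuration is $\theta=(\theta_1,\dots,\theta_d)$, where $\theta_i$ is the fraction of molecules of type $i$. It lies in the simplex $\Sigma=\{\theta\ge0:\sum_i\theta_i\le1\}$, whose interior we call $\Sigma^\circ$.

\subsection{Kinetic model and faults}

The volume is $n$. Each ordered pair of distinct molecules of species $A,B$ undergoes a reaction $A+B\to A'+B'$ with rate constant $k$ at rate $k/n$. Time is thus proportional to the parallel time of population protocols.

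A \emph{fault} replaces the work state of one molecule. An \emph{$f$-adversary} sees the whole past and causes at most $f$ faults of its choice in each interval $[j,j+1)$, $j=0,1,\dots$. This covers two other fault models. Suppose that $f$ additional Byzantine molecules may pose as any species, or that leak reactions alter work states at total rate $f$. Then $O(f+\sqrt n)$ faults occur in a unit interval, except with probability $e^{-\Omega(\sqrt n)}$.

Let $\vc(t)$ be the vector of counts divided by $n$, and define the \emph{mean field}
\[
F(\vc)=\sum_{\text{reactions}}k\,\vc_A\vc_B\,(\ve_{A'}+\ve_{B'}-\ve_A-\ve_B).
\]
Over a unit interval, the change in $\vc$ is $\int F(\vc)+O(1/n)$, plus the effect of the faults, plus the increment of a martingale $\mathbf M$. The martingale has jumps of size $O(1/n)$ at total rate $O(n)$. By the standard $L^2$ and exponential martingale inequalities~\cite{DN}, the variable $M_j=\sup_{j\le t\le j+1}|\mathbf M(t)-\mathbf M(j)|$ satisfies, conditionally on the past,
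\begin{equation}\label{eq:mart}
\mathrm E[M_j]=O(n^{-1/2}),\qquad \Pr[M_j\ge y/\sqrt n]\le O(1)\,e^{-\Omega(y^2)}\quad(0\le y\le\sqrt n).
\end{equation}

\subsection{Predicates of proportions}

We use the signed-digit model of real computation~\cite{Wei}. A \emph{name} of $x\in[-2,2]$ is a sequence $s_0,s_1,\ldots\in\{-1,0,1\}$ with $x=\sum_i s_i2^{-i}$. A name of a vector is a tuple of names of its coordinates. A \emph{machine} is a deterministic Turing machine that reads such a name from $d$ one-way input tapes and may halt with an output bit.

A (nontrivial) \emph{predicate} is a pair $(A_0,A_1)$ of disjoint nonempty open subsets of $\Sigma^\circ$ whose union is dense in $\Sigma^\circ$. It is \emph{computable} if some machine outputs $b$ on every name of every point of $A_b$. Examples are ``$\theta_1>1/2$'' and ``$\lfloor1/\theta_1\rfloor$ is prime'', with boundary points left out.

\section{CRNs that compute from every configuration}\label{sec:upper}

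Write
\[
L=e^{f^2/n}\ln n .
\]
This quantity is polylogarithmic exactly when $f=O(\sqrt{n\log\log n})$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\calM$ be a machine, $a$ a positive integer, and $\varepsilon>0$. There are a CRN with rational rate constants and a constant $c$ such that the following holds for every function $f=o(\sqrt{n\ln n})$ and all sufficiently large $n$.

Suppose that on every name of every point within distance $L^c/\sqrt n$ of $\theta$, the machine $\calM$ outputs $b$ within $(\ln n)^a$ steps, using at most $a\ln n$ work cells. Then for every initial configuration of $n$ molecules with input $\theta$, every $f$-adversary, and every $t\ge L^c$,
\[
\Pr\bigl[\text{at least $(1-\varepsilon)n$ molecules output $b$ at every time in $[t,t+1]$}\bigr]\ge1-e^{-\Omega(\ln^2n)} .
\]
\end{thm}

We first describe the idea. Information is stored in signed variables, each a difference of large concentrations. Such a variable can be nearly zero although no species is absent, which is how we avoid Doty's obstacle. Three variables suppress one another cyclically. Each in turn falls to the level of the noise and needs logarithmic time to grow back. This gives a clock whose ticks are long enough to copy real numbers with error $n^{-1/2+o(1)}$.

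Bistable latches make comparisons, and the clock waits for them. A slow counter restarts the machine repeatedly, clearing whatever the initial configuration left behind. The adversary can delay the system by balancing it in an unstable position, but the noise overpowers the adversary within time $L^{O(1)}$.

The rest of this section is the proof.

\subsection{From differential equations to CRNs}\label{sec:tools}

By assumption $L=n^{o(1)}$. Call a quantity \emph{negligible} if it is at most $L^{O(1)}/\sqrt n$. The letter $\delta$ denotes negligible quantities, not always the same one. A right-continuous path $\xi$ has \emph{drift} $b(t)$ with \emph{error} $\eta$ on an interval if
\[
\Bigl|\xi(t)-\xi(s)-\int_s^tb\Bigr|\le\eta\qquad\text{for all $s\le t\le s+1$ in the interval.}
\]
When the error is negligible and the interval has length $L^{O(1)}$, drifts behave like derivatives. Appendix~\ref{app:calc} proves the chain rule and the following rules for scalar $\xi$, which we use freely, along with their mirror images.
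\begin{description}
\item[Crossing.] Let $x_1<x_2$ be constants. If $b\ge0$ whenever $x_1<\xi<x_2$, then after reaching $x_2$ the path stays above $x_2-\delta$. If $b$ is at least a positive constant there, then a path that starts a constant distance above $x_1$ stays above $x_2-\delta$ from time $O(1)$ on.
\item[Contraction.] If $b=-\lambda(t)(\xi-x(t))$, where $\lambda\ge0$ and $x(t)$ lies in a fixed interval $I$, then the distance from $\xi$ to $I$ is at most $e^{-\int\lambda}$ times its initial value, plus $\delta$.
\item[Growth.] If $b=g(t)\xi$, where $g\le\lambda(t)$ and $\lambda\ge0$, and initially $|\xi|\le x_0$ for some $x_0\ge n^{-1/7}$, then $|\xi|\le x_0e^{2\int\lambda}+\delta$.
\end{description}

Let $p(\theta,X)$ be a polynomial vector field on a cube $\calX=[-2,2]^\nu$. It \emph{points inward} if $X_lp_l(\theta,X)<0$ whenever $\theta\in\Sigma$, $X\in\calX$, and $|X_l|=2$.

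A set $U\subseteq\calX$ is \emph{repelling} if there is a map $\psi$ into a subspace of a Euclidean space such that, on $U$,
\[
D\psi\cdot p=A\psi+O(1/n),\qquad \|A\|=O(1),\qquad \omega\cdot A\omega\ge a_0|\omega|^2\ \text{ for all }\omega,\qquad|\nabla\psi_1|\ge a_0 .
\]
Here $A$ is a linear map of the subspace that may depend on $(\theta,X)$, and $a_0>0$. We require $\psi$ to have bounded derivatives of order at most two within a fixed distance of $U$. The set $U$ may depend on $n$, but $\psi$ and the constants may not.

\begin{lem}\label{lem:compile}
Let $p$ have rational coefficients and point inward. For every sufficiently large $D$ there is a CRN with rational rate constants, whose work states include $D$ \emph{slots} each containing a vertex of $\calX$, with the following property.

Let $X(t)$ be the population average of the first slot, and fix finitely many repelling sets. There is $\Delta$ with $\ln n\le\Delta\le L^{O(1)}$ such that for every $T\le L^{O(1)}$, every initial configuration, and every $f$-adversary, the following hold on $[\lceil\ln n\rceil,T]$ with probability $1-e^{-\Omega(\ln^2n)}$.
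\begin{enumerate}
\item[(E1)] $X$ has drift $p(\theta,X)$ with negligible error.
\item[(E2)] Coordinate $l$ of any slot has population average $X_l+o(1)$. The product of the $l$th coordinates of two different slots has population average $X_l^2+o(1)$.
\item[(E3)] $X$ does not remain in any one of the repelling sets for an interval of length $\Delta$.
\end{enumerate}
\end{lem}

This is proved in Appendices~\ref{app:compile} and~\ref{app:escape}. From now on we assume (E1)--(E3) and argue deterministically. All claims refer to times in $[\lceil\ln n\rceil,T]$, and $T$ will be chosen at the end.

\subsection{The equations}

A \emph{register program} has finitely many real registers and $k$ \emph{tests}. Each test compares one register with a rational threshold in $[-1,1]$. In a \emph{round} all tests are made, and their outcome $\sigma\in\{\pm1\}^k$ selects one assignment for every register.

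We represent a value $x$ by the unit vector $(u,v)=(1,x)/\sqrt{1+x^2}$. An assignment is given by a \emph{target} vector whose slope is the new value:
\[
\begin{array}{l|cccc}
\text{assignment}&x\gets\alpha x+\beta&x\gets\beta&x\gets\theta_j/2&\text{tick}\\\hline
\text{target}&(u,\ \alpha v+\beta u)&(1,\ \beta)&(1,\ \theta_j/2)&(1,\ v+v^2+\rho^m)
\end{array}
\]
Here $\alpha,\beta$ are rational, $m=4a+4$, and $\rho$ is a timer variable. The program itself is given in Section~\ref{sec:program}.

The coordinates of $X$ are the timer $\rho$, clock variables $z_1,z_2,z_3$, latches $w_1,\dots,w_k$, and three copies $r^{(1)},r^{(2)},r^{(3)}\in[-2,2]^2$ of each register. Clock and copy indices are taken modulo $3$. Put
\[
y_i=z_i^2,\qquad G_i=z_i^{10},\qquad W=\prod_jw_j^2,\qquad\phi=y_1(y_1-y_2)^2(1-W)^2 .
\]
The vector field $p$ is
\begin{align}
\dot z_i&=g_iz_i,\qquad g_i=1-y_i-\kappa y_{i+1}-\mathbf 1_{i=2}\,\phi,\label{eq:z}\\
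\dot r^{(i)}&=\bigl(1-|r^{(i)}|^{2N}\bigr)r^{(i)}+KG_i\bigl(\hat r^{(i)}-r^{(i)}\bigr),\label{eq:r}\\
\dot w_j&=K(w_j-w_j^3)+K^2G_3(\ell_j-w_j),\label{eq:w}\\
\dot\rho&=-\rho^3+G_3(1-\rho).\label{eq:rho}
\end{align}
The targets are $\hat r^{(2)}=r^{(1)}$, $\hat r^{(3)}=r^{(2)}$, and
\[
\hat r^{(1)}=\sum_{\sigma\in\{\pm1\}^k}\hat r_\sigma\prod_j\frac{1+\sigma_jw_j}2 ,
\]
where $\hat r_\sigma$ is the target of the assignment selected by $\sigma$, evaluated at $(u,v)=r^{(3)}$. If test $j$ compares a register with $\beta$, then $\ell_j=(v-\beta u)/4$, evaluated at the copy $(u,v)=r^{(2)}$ of that register. Thus $|\ell_j|\le1$ on the cube.

Take $\kappa=1000\cdot16^k$, $B=2^m+9$, and $K=4000(B+1)$. Equations~\eqref{eq:z}, \eqref{eq:w}, and~\eqref{eq:rho} point inward. Since the targets are bounded on the cube, \eqref{eq:r} does too for a sufficiently large $N\ge100$, which we fix.

\subsection{The clock}

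Let $\tau=(\ln n)/200$.

\begin{lem}\label{lem:clock}
There is a sequence of disjoint intervals of length $2\tau$, called \emph{windows} and labeled $1,2,3,1,2,3,\dots$, with the following properties. The first begins by time $O(\Delta\ln n)$, and each later one begins within $O(\Delta)$ of its predecessor. Moreover:
\begin{enumerate}
\item[(a)] $G_i\ge1/2$ throughout each $i$-window.
\item[(b)] $G_i\le1/n$ from the beginning of each $(i+1)$-window to the end of the next $(i+2)$-window.
\item[(c)] From the beginning of each $1$-window to the end of the next $2$-window, $(w_1,\dots,w_k)$ is within $\delta$ of a fixed $\sigma\in\{\pm1\}^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that $z_i$ is \emph{tiny} if $|z_i|\le n^{-1/7}$, and \emph{off} if $|z_i|\le n^{-1/10}$, that is, if $G_i\le1/n$. Always $g_i\le1$. The set $\{g_i\ge1/2\}$ is repelling, with $\psi=z_i$. Hence
\begin{equation}\label{eq:nog}
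g_i\ge1/2\text{ never holds for an interval of length }\Delta .
\end{equation}

The set where $z_3$ is off and $|w_j|\le1/2$ is repelling, with $\psi=w_j$. So while $z_3$ is off, each latch reaches $|w_j|>1/2$ within time $\Delta$. It then keeps its sign and contracts toward $\pm1$ at rate $K|w_j|(1+|w_j|)\ge200$. Since $e^{-200\tau}=1/n$, after a further time $\tau$ it is within $\delta$ of $\pm1$. We then call it \emph{settled}, and it stays settled while $z_3$ is off. When all latches are settled, $\phi=o(1)$.

\medskip\noindent\emph{Step 1: eventually some clock variable is tiny at every time.}
Put $S=y_1+y_2+y_3$, $\pi_i=y_i/S$, and $q_i=\pi_i-1/3$. On the cube, $S\le12$ and $(1-W)^2\le16^k$, and therefore
\begin{equation}\label{eq:phi}
0\le\phi\le\min\{\kappa y_1,\ \kappa S|q|^2/10\}.
\end{equation}
In particular $g_i\ge1-2\kappa S$, so all $g_i\ge1/2$ when $S\le1/(4\kappa)$. By~\eqref{eq:nog} and crossing, $S\ge1/(5\kappa)$ from time $O(\Delta)$ on.

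The variable $z_i/\sqrt S$ has drift $h_iz_i/\sqrt S$, where $h_i=g_i-\sum_j\pi_jg_j$. Using $\sum q_i=0$ and $\sum q_iq_{i+1}=-|q|^2/2$, we find
\begin{equation}\label{eq:h}
h_i=-S(q_i+\kappa q_{i+1})-S(\kappa/2-1)|q|^2-\phi\,(\mathbf 1_{i=2}-\pi_2).
\end{equation}
So $q_i$ has drift $2\pi_ih_i=-\frac23S(q_i+\kappa q_{i+1})+O(|q|^2)$. On the plane $\sum q_i=0$, the linear part has quadratic form $\frac13S(\kappa-2)|q|^2\ge|q|^2/16$. Hence $\{S\ge1/(5\kappa),\ |q|\le\gamma_1\}$ is repelling, with $\psi=q$, for a small constant $\gamma_1>0$. By (E3) and the boundedness of the drift, $\int S|q|^2=\Omega(1)$ over every interval of length $\Delta+1$.

Now $H=z_1z_2z_3/S^{3/2}$ has drift $(\sum h_i)H$. By~\eqref{eq:phi} and~\eqref{eq:h},
\[
\textstyle\sum h_i\le-3S(\kappa/2-1)|q|^2+2\phi\le-S|q|^2 .
\]
Thus $H$ is negligible from some time $t_*=O(\Delta\ln n)$ on. From then on $\min_i|z_i|\le n^{-1/6+o(1)}$, so some $z_i$ is tiny.

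\medskip\noindent\emph{Step 2: each variable hands over to the next.}
Fix a constant $\gamma>0$ with $\kappa\gamma\le1/100$, to be restricted further in Step 3. Suppose that $|z_i(s)|\ge\gamma$, and let $t_1\ge s$ be the first time at which $|z_{i+1}|\ge\gamma$. If $i=2$, assume also that $\phi\le1/100$ on $[s,s+\tau]$. We claim that
\begin{equation}\label{eq:hand}
\begin{gathered}
t_1\le s+4\Delta,\qquad |z_i|\ge\gamma/2\ \text{ on }[s,t_1],\\
y_i\ge0.9\ \text{ and }\ |z_{i-1}|\le\delta\ \text{ on }[s+\tau,t_1].
\end{gathered}
\end{equation}

Before $t_1$, and for $i=2$ as long as $\phi\le1/100$, we have $g_i\ge0.98-y_i$. So $|z_i|$ stays above $\gamma/2$, and $y_i\ge0.9$ after time $O(1)$. From then on $g_{i-1}\le1-0.9\kappa\le-200$, so $z_{i-1}$ is negligible from $s+\tau$ on. For $i=2$ this gives $\phi\le\kappa y_1=o(1)$, so the condition $\phi\le1/100$ cannot fail before $t_1$.

On $[s+\tau,t_1)$ we have $g_{i+1}\ge1-\gamma^2-o(1)-\mathbf 1_{i=1}\phi$. If $i=1$, then $z_3$ is off there, so $\phi=o(1)$ from $s+2\tau+\Delta$ on. The bound on $t_1$ now follows from~\eqref{eq:nog}.

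\medskip\noindent\emph{Step 3: a first phase starts.}
Say that \emph{phase $i$ starts} at a time when $|z_i|\ge\gamma$, the variable $z_{i+1}$ is tiny, and, if $i=2$, all latches are settled. We show that phase 1 starts by time $t_*+O(\Delta)$.

It suffices to find a time at which $|z_3|\ge\gamma$. Indeed, \eqref{eq:hand} then gives a time with $|z_1|\ge\gamma$ and $|z_3|\ge\gamma/2$, and at that time $z_2$ is tiny by Step 1. So suppose that on $[t_*,t_*+20\Delta]$ phase 1 never starts and $|z_3|<\gamma$. We find $s\le t_*+10\Delta$ at which the hypotheses of Step 2 hold for $i=2$. By~\eqref{eq:hand}, this contradicts $|z_3|<\gamma$.

First suppose that $|z_1|\ge\gamma$ throughout $[t_*,t_*+10\Delta]$. Then $z_2$ is not tiny there, so $z_3$ is, and the latches are settled from $t_*+2\Delta$ on. Applying~\eqref{eq:hand} with $i=1$ at that time gives $s\le t_*+6\Delta$ with $|z_2(s)|\ge\gamma$, and $\phi=o(1)$ on $[s,s+\tau]$.

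Otherwise $|z_1(s)|<\gamma$ for some $s\le t_*+10\Delta$. Then $y_2(s)\ge1/(5\kappa)-2\gamma^2\ge1/(6\kappa)$. While $|z_1|\le\sqrt\gamma$ we have $\phi\le1/100$ and $g_2\ge0.98-y_2$. So $y_2$ exceeds $0.9$ after a time $t_\kappa$ depending only on $\kappa$, and from then on $g_1<0$. Until then $|z_1|\le\gamma e^{2t_\kappa}+\delta$. Choose $\gamma$ so that $\gamma e^{2t_\kappa}<\sqrt\gamma/2$. Then $|z_1|\le\sqrt\gamma$ and $\phi\le1/100$ throughout $[s,s+\tau]$, as required.

\medskip\noindent\emph{Step 4: each phase contains a window and leads to the next phase.}
Let phase $i$ start at $t_0$, and let it end at the time $t_1$ of Step 2. For $i=2,3$, define the $i$-window to be $[t_0+\tau,t_0+3\tau]$. By the growth rule, $z_{i+1}$ is off until $t_0+4\tau$, because
\begin{equation}\label{eq:room}
n^{-1/7}e^{8\tau+O(1)}=O(n^{-1/7+1/25})=o(n^{-1/10}).
\end{equation}
For $i=2$ the latches therefore stay settled until then, so the hypothesis of Step 2 on $\phi$ holds.

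For $i=1$, the variable $z_3$ is off on $[t_0+\tau,t_1]$. Let $s$ be the first time by which every latch has had $|w_j|>1/2$ at some moment since $t_0+\tau$. Define the $1$-window to be $[s+\tau,s+3\tau]$. We must show that the clock waits, meaning that $z_2$ stays off until $s+3\tau$.

Let $t'\le t_1$ be the first time after $t_0$ at which $z_2$ is not off, and suppose that $t'\le s+3\tau$. On $J=[t_0+\tau,\min(s,t'))$, contraction gives $y_1=1+O(n^{-1/200})$. Hence on $J$,
\[
g_2\le1-\phi\le2W+O(n^{-1/200}).
\]
Some latch has $|w_j|\le1/2$ throughout $J$. There $w_j^2$ has drift at least $w_j^2-O(1/n)$, so $\int_Jw_j^2=O(1)$. Since $W\le4^kw_j^2$ and $J$ has length $n^{o(1)}$, the integral of $\max(g_2,0)$ over $[t_0,t']$ is at most $4\tau+O(1)$. By~\eqref{eq:room}, $z_2$ is off at $t'$, a contradiction. So the window ends before $t_1$, and the latches are settled on $[s+\tau,t_1]$.

In all three cases $z_{i+2}=z_{i-1}$ is negligible at $t_1$, so phase $i+1$ starts at $t_1$. Property (a) holds because $0.9^5>1/2$. For (b), $z_i$ is off from the beginning of the $(i+1)$-window to the end of that phase by~\eqref{eq:hand}, and then until the end of the $(i+2)$-window by the present step. Property (c) follows, since the latches are settled when the $1$-window begins.
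\end{proof}

\subsection{The registers}

\begin{lem}\label{lem:reg}
There is a constant $c_1>0$, depending only on $p$, with the following property. Let $r=(u,v)$ be the $i$th copy of a register, and let $I\subseteq[-B,B]$ be an interval. Suppose that from the midpoint of an $i$-window to the end of the next $(i+1)$-window, its target $(\hat u,\hat v)$ satisfies $\hat u\ge1/(B+1)$ and $\hat v/\hat u\in I$. Then the following hold until the end of the next $(i+2)$-window.
\begin{enumerate}
\item[(a)] From the end of the $i$-window on, $u\ge c_1$ and $v/u$ is within $\delta$ of $I$.
\item[(b)] From the midpoint of the $(i+1)$-window on, $r$ is within $\delta$ of the representation of a fixed value $x$, which is within $\delta$ of $I$.
\end{enumerate}
Here $\delta$ depends neither on $I$ nor on the earlier contents of $r$.
\end{lem}

In the situation of (b) we say that $r$ \emph{holds} $x$.

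\begin{proof}
Consider the second half of the $i$-window, where $KG_i\ge K/2\ge1$. If $u\le0$, then $u$ has drift at least $-|u|+KG_i(\hat u+|u|)\ge2000$. Hence for a small constant $c_1\le1/(2B+4)$, the drift is at least $1$ whenever $u\le2c_1$. So $u\ge2c_1-\delta$ after time $O(1)$.

Where $u\ge c_1$, the radial term of~\eqref{eq:r} does not affect the slope $v/u$, which has drift
\begin{equation}\label{eq:slope}
KG_i\,\frac{\hat u}{u}\Bigl(\frac{\hat v}{\hat u}-\frac vu\Bigr).
\end{equation}
In the window this is a contraction toward $I$ at rate at least $1000$. The slope is therefore within $\delta$ of $I$ when the window ends.

From then until the end of the $(i+2)$-window, at each time either the hypothesis on the target holds or $G_i\le1/n$. So the slope stays within $\delta$ of $I$ as long as $u\ge c_1$. Conversely, if the slope is at most $B+1$ in absolute value and $0<u\le2c_1$, then $|r|\le1$ and $u$ has drift at least $-O(1/n)$. Thus $u$ never falls to $c_1$, which proves (a).

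From the beginning of the $(i+1)$-window on, $G_i\le1/n$, so by~\eqref{eq:slope} the slope is constant up to $\delta$. Also $|r|^2$ has drift $2|r|^2(1-|r|^{2N})+O(1/n)$. After time $O(1)$ it contracts toward $1$ at rate at least $150$, so it is within $\delta$ of $1$ after time $\tau$. This proves (b).
\end{proof}

Each cycle of three windows executes one round. Call a register \emph{sound} if its first copy holds a value $x$ with $|x|\le B-1$. By Lemma~\ref{lem:reg}, its second and third copies then hold $x\pm\delta$ in turn.

Suppose that test $j$ compares this register with $\beta$, and that $x-\beta\ge1/100$. Put $\ell_*=1/(500(B+1))$. Then $\ell_j\ge\ell_*$ from the midpoint of the $3$-window to the end of the next $1$-window. In the second half of the $3$-window, $w_j$ has drift at least $-K+K^2\ell_*/4=K$ whenever $w_j\le\ell_*/2$. After that, its drift is nonnegative whenever $0<w_j<\ell_*/2$. So $w_j$ is positive in the $1$-window, and $\sigma_j=1$. The case $x-\beta\le-1/100$ is symmetric.

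By Lemma~\ref{lem:clock}(c), we have $\hat r^{(1)}=\hat r_\sigma\pm\delta$ from the midpoint of the $1$-window to the end of the next $2$-window. Lemma~\ref{lem:reg} now gives the following description of a round.
\begin{itemize}
\item All registers use the same outcome vector $\sigma$. A test on a sound register is correct if the value is at least $1/100$ from the threshold.
\item An assignment whose target has first coordinate $1$ makes its register sound, whatever it contained before. The assignments $x\gets\beta$ (for $|\beta|\le1$) and $x\gets\theta_j/2$ have error $\delta$.
\item On a sound register, $x\gets\alpha x+\beta$ has error $\delta$ and preserves soundness, provided the result is at most $B-2$ in absolute value.
\end{itemize}
The same $\delta$ serves for all rounds.

It remains to describe a tick. In a $3$-window, $\rho$ has drift at least $1/8$ whenever $\rho\le1/2$, so it ends the window above $1/2-\delta$. Its drift is at least $-\rho^3$ whenever $\rho\le1$. From the beginning of the $1$-window to the end of the $2$-window, its drift is $-\rho^3+O(1/n)$. Using solutions of $\dot\zeta=-\zeta^3$ as barriers in Lemma~\ref{lem:barrier}, we get
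\[
\Omega(\Delta^{-1/2})\le\rho\le(2\tau)^{-1/2}+\delta
\]
from the midpoint of the $1$-window to the end of the $2$-window. For $|x|\le1$ and $v=x/\sqrt{1+x^2}$, we have $|v-x|\le|x|^3/2$ and $x^2/2\le v^2\le x^2$. So in every round after the first, a tick changes a sound value $x$ with $|x|\le1$ to a value $x^+$ with
\begin{equation}\label{eq:tick}
x+\Omega(\Delta^{-m/2})\le x^+\le x+2x^2+\tau^{-m/2}.
\end{equation}

\subsection{The program}\label{sec:program}

Replace the work tapes of $\calM$ by binary stacks, with bottom markers so that an empty stack is never read. Split each stack into a constant number of stacks used in rotation. We obtain a machine with constant slowdown whose stacks have height at most $(\log_2n)/10$ whenever $\calM$ uses at most $a\ln n$ cells. The program has four kinds of registers.

\paragraph{Control.} The finite control is stored in registers with values $\pm1$. These are tested against $0$ and are assigned constants in every round. They are therefore sound, and are read correctly, after the first round. Unused control states do nothing. One control register is the \emph{answer bit}. When $\calM$ halts, the program writes the output there and idles.

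\paragraph{Counter.} One register is tested against $\pm1/2$. If it is reported to lie outside $(-1/2,1/2)$, the round is a \emph{restart}. A restart sets the counter and the stacks to $0$, sets input register $j$ to $\theta_j/2$, and puts the control in its initial state, keeping the answer bit. In any other round the counter ticks and the stack machine makes one step.

The counter is always sound after the first round. By~\eqref{eq:tick}, a restart occurs in every $O(\Delta^{m/2})$ consecutive rounds. After a restart, the counter grows by at most $3\tau^{-m/2}$ per round until it exceeds $\tau^{-m/4}$. Hence at least $\tau^{a+1}/4$ rounds pass before the next restart. This is more than the $O((\ln n)^a)$ rounds needed to run $\calM$. A restart makes every register sound.

\paragraph{Inputs.} An input register is tested against $\pm1/3$. To read a digit, the program takes $s=1$ if $x$ is reported above $1/3$, $s=-1$ if it is reported below $-1/3$, and $s=0$ otherwise. It then assigns $x\gets2x-s$. In rounds without a read it assigns $x\gets x$. This keeps $|x|\le3/4$. After the digits $s_0,\dots,s_{h-1}$ have been read,
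\[
\sum_{i<h}s_i2^{-i}+2^{1-h}x=\theta_j\pm\delta,
\]
because the error of each round enters the left side with a coefficient at most $2$. So the digits read are a prefix of a name of a point at negligible distance from $\theta$. For $c$ large enough, the hypothesis of the theorem applies to that point.

\paragraph{Stacks.} To push a bit $s\in\{\pm1\}$, assign $x\gets(x+2s)/4$. To pop, read $s$ as the sign of $x$ and assign $x\gets4x-2s$. Otherwise assign $x\gets x$. Without errors, a nonempty stack has $1/3\le|x|\le2/3$. If $h$ is the current height, then $4^h$ times the accumulated error grows by at most $\delta n^{1/5}$ per round. So the error remains $n^{-3/10+o(1)}$.

\medskip
By induction on the rounds after a restart, the simulated run is a true run of $\calM$, it respects the space bound, and all stack tests are correct. Thus every run writes $b$. From the end of the first such run, the answer bit is $b$ in every round.

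Finally we show that the answer is visible at all times. Say that the answer bit has value $+1$, standing for $b=1$; the other case is symmetric. Let $w$ be the latch that tests it, and $\ell$ the input of that latch. By Lemma~\ref{lem:reg}(a), $\ell\ge c_1/5$ from the end of each $2$-window to the end of the next $1$-window. At all other times $G_3\le1/n$. So $w$ has drift at least $-O(1/n)$ whenever $0<w<c_1/5$. Once it has settled at $+1$, it therefore stays above $c_1/6$.

Let a molecule output $1$ exactly when the mean of the $w$-coordinates of its $D$ slots is positive. By (E2), over the population this mean has average $w+o(1)$ and variance at most $4/D+o(1)$. By Chebyshev's inequality, the fraction of wrong outputs is at most $144/(c_1^2D)+o(1)$. Since $c_1$ does not depend on $D$, we may choose $D$ to make this less than $\varepsilon$.

All of this holds from a time $T_0=O(\Delta\ln n+\Delta^{m/2+1}+\Delta(\ln n)^a)=L^{O(1)}$ on. Take $T=T_0+2$, and enlarge $c$ so that $L^c\ge T_0$. Given $t\ge T_0$, apply the argument to the configuration at the integer time $\lfloor t-T_0\rfloor$. This proves Theorem~\ref{thm:main}.\qed

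\section{Adversaries that stall every CRN}\label{sec:lower}

The CRN above has many unstable equilibria, and it relies on noise to leave them. We now show that equilibria without the right answer are unavoidable.

\begin{thm}\label{thm:lower}
For every CRN and every predicate $(A_0,A_1)$ there are $b\in\{0,1\}$, $\theta\in A_b$, and $c,C>0$ such that the following holds. For all sufficiently large $n$, all $f\le n$, and every $n$-molecule input within $1/n$ of $\theta$ in each coordinate, there are an initial configuration with that input and an $f$-adversary such that, for all $T$,
\[
\Pr\bigl[\text{fewer than $2n/3$ molecules output $b$ at every time in $[0,T]$}\bigr]\ge1-C(T+1)e^{-cf^2/n}.
\]
\end{thm}

The bad input $\theta$ is fixed, so its distance from the boundary of the predicate does not shrink with $n$. Besides quantifier elimination, we use two facts from real algebraic geometry~\cite[Sections 2.6 and 9.5]{BCR}.
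\begin{itemize}
\item (\L{}ojasiewicz inequality.) Let $g,h$ be continuous semialgebraic functions on a compact semialgebraic set. If $h=0$ implies $g=0$, then $|g|^N\le C|h|$ for some positive integer $N$ and some $C>0$.
\item Near any of its points, a real algebraic curve consists of that point and an \emph{even} number of disjoint semialgebraic arcs leaving it, called half-branches.
\end{itemize}

\begin{proof}
The idea is that an algebraic curve of equilibria cannot simply end. As the input crosses from $A_0$ to $A_1$, some equilibrium must therefore lag behind, and the adversary holds the system there.

Call a set of species \emph{closed} if it contains a species of each type, and contains the products of every reaction whose reactants it contains. Fix a minimal closed set $\Lambda'$. A concentration vector supported on $\Lambda'$ is described by its input $\theta\in\Sigma^\circ$ and by the distribution $\pi$ of work states within each type. Here $\pi$ ranges over a product of simplices $P$, whose affine hull we identify with $\R^\nu$. Since types are conserved, the mean field is a polynomial map $F(\theta,\pi)$ into $\R^\nu$. Its zeros in $P$ are the \emph{equilibria}.

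The support of an equilibrium is closed, since a species that is absent but is being produced has positive derivative. By minimality, there are no equilibria on $\partial P$. Moreover, the component of $F$ for an absent species is nonnegative. So for an interior point $\pi^\circ$, the straight homotopy from $F(\theta,\cdot)$ to $\pi\mapsto\pi^\circ-\pi$ has no zeros on $\partial P$. Hence $F(\theta,\cdot)$ has degree $\pm1$ on $P$, and in particular equilibria exist.

Let $V(\theta,\pi)$ be the fraction of molecules with output $1$, minus $1/2$. Let $B_1$ be the set of $\theta\in\Sigma^\circ$ at which all equilibria have $V\ge1/10$. Let $B_0$ be the set at which all have $V\le-1/10$. These sets are disjoint and semialgebraic. We claim that $A_b\not\subseteq B_b$ for some $b$.

Suppose otherwise. Then $B_0\cup B_1$ is dense, so its complement in $\Sigma^\circ$ lies in the zero set of a nonzero polynomial. Join a point of $A_0$ to a point of $A_1$, both outside that zero set, by a segment. Apart from finitely many points, the segment is a finite union of intervals, each contained in $B_0$ or in $B_1$, and both kinds occur. So there is an affine path $\theta(s)$ in $\Sigma^\circ$, for $|s|\le1$, with $\theta(s)\in B_0$ for $s<0$ and $\theta(s)\in B_1$ for $s>0$. Write $F(s,\pi)$ and $V(s,\pi)$ along this path. If $P$ is a single point, this contradicts the continuity of $V$. So assume $\nu\ge1$.

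Consider the compact semialgebraic set
\[
\calK=\bigl\{(s,\pi)\in[-1,1]\times P:\ \pi\in\partial P\ \text{ or }\ sV(s,\pi)\le|s|/20\bigr\}.
\]
On $\calK$, the equation $F=0$ implies $s=0$. Hence $|s|^N\le C|F|$ on $\calK$ for some $N$ and $C$. By Sard's theorem, the map $F/s^N$ on $\{s\ne0\}\subset\R^{1+\nu}$ has a regular value $\omega$ with $|\omega|<1/C$. Then
\[
\Gamma=\{(s,\pi)\in\R^{1+\nu}: s\ne0,\ F(s,\pi)=s^N\omega\}
\]
is a smooth curve that misses $\calK$. For $0<s\le1$ we have $|s^N\omega|<|F|$ on $\partial P$, so $F(s,\cdot)-s^N\omega$ still has degree $\pm1$ on $P$. By Sard's theorem again, its zeros are nondegenerate for almost all $s$. Thus $\Gamma\cap(\{s\}\times P)$ has an \emph{odd} number of points for almost all small $s>0$.

Let $\overline\Gamma$ be the Zariski closure of $\Gamma$. It is a real algebraic curve inside $\{F=s^N\omega\}$, so it agrees with $\Gamma$ where $s\ne0$. None of its irreducible components lies in $\{s=0\}$, so it meets that hyperplane in finitely many points. Let $Z$ be the set of those points that have $\pi\in P$ and $V>0$. They are equilibria, so they have $\pi$ in the interior of $P$.

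No half-branch at a point of $Z$ enters $\{s<0\}$, since it would then meet $\calK$. Each of these half-branches is therefore a graph over small $s>0$. Conversely, all points of $\Gamma\cap(\{s\}\times P)$ with $0<s\le1$ have $V>1/20$. By compactness, for small $s$ they are close to $Z$, and so they lie on these half-branches. Their number is therefore \emph{even}. This contradiction proves the claim.

Take $\theta\in A_b\setminus B_b$. There is an equilibrium $\vc^*$ with input $\theta$ in which the fraction with output $b$ is less than $3/5$. Start from a configuration with the prescribed input whose concentrations are within $O(1/n)$ of $\vc^*$. We may assume $f\ge\sqrt n$, since otherwise the theorem is vacuous for large $C$. In a unit interval without faults, Gr\"onwall's inequality gives $|\vc(t)-\vc^*|=O(1/n+M_j)$. By~\eqref{eq:mart}, except with probability $Ce^{-cf^2/n}$, the $\ell^1$ distance stays below $f/(20n)\le1/20$. In that case fewer than $2n/3$ molecules output $b$ throughout the interval. At its end, the adversary restores the initial configuration with at most $f$ faults. A union bound over the intervals finishes the proof.
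\end{proof}

Say that a CRN \emph{recovers $(A_0,A_1)$ in polylogarithmic time against $f(n)$ faults} if for each $b$ and each $\theta\in A_b$ there is a constant $c$ with the following property. For all large $n$, all initial configurations with input within $1/n$ of $\theta$ in each coordinate, all $f(n)$-adversaries, and all $t\ge(\ln n)^c$, with probability at least $2/3$ at least $2n/3$ molecules output $b$ at time $t$.

\begin{cor}\label{cor:threshold}
A computable predicate is recovered by some CRN in polylogarithmic time against $f(n)$ faults if and only if $f(n)=O(\sqrt{n\log\log n})$.
\end{cor}

\begin{proof}
Let $\calM$ compute the predicate, and take a closed ball in $A_b$ around $\theta$. The names of its points form a compact set on which $\calM$ always halts, so $\calM$ halts on all of them in bounded time. If $f=O(\sqrt{n\log\log n})$, Theorem~\ref{thm:main} therefore applies with $a=1$ and $\varepsilon=1/3$. Otherwise $\min(f,n)^2/(n\ln\ln n)\to\infty$ along a subsequence. Along it, the bound of Theorem~\ref{thm:lower} tends to $1$ for every polylogarithmic $T$.
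\end{proof}

The same argument applies when $f=\omega(\sqrt{n\log\log n})$ and $f=o(\sqrt{n\log n})$. In that range it shows that the optimal recovery time of every computable predicate is $\exp(\Theta(f^2/n))$.

\section{Conclusion}\label{sec:concl}

Doty's theorem shows that a dense CRN cannot keep a producible species absent. Theorem~\ref{thm:main} shows that fast general computation does not need any species to be absent, and that giving up absence brings both self-stabilization and fault tolerance. Theorem~\ref{thm:lower} shows that molecular noise is essential to this. The deterministic rate equations of a CRN always have an equilibrium without the right answer for some input, and quick recovery is possible only while the noise can overpower the adversary.

The construction is far from practical. The number of species and the exponent $c$ are very large, and we made no attempt to reduce them. The registers also depend on exact rate constants. It would be interesting to know how much can be recovered when rate constants are only approximately known, and whether the theorem holds for population protocols with deterministic transitions.

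The lower bound uses both an arbitrary initial configuration and the ability to rewrite chosen molecules. It leaves open how many faults a general computation can tolerate from a prescribed start, and whether Byzantine molecules alone can enforce the threshold of Corollary~\ref{cor:threshold}.

\newpage
\appendix
\noindent{\LARGE\bf Technical appendix}

\section{Calculus for perturbed paths}\label{app:calc}

This section justifies the rules of Section~\ref{sec:tools}. Let $\xi$ have drift $b$ with error $\eta$. For a fixed time $s$, the \emph{smoothed path} $\tilde\xi(t)=\xi(s)+\int_s^tb$ is absolutely continuous and is within $\eta$ of $\xi$ on $[s,s+1]$.

\begin{lem}[Chain rule]\label{lem:chain}
Suppose that $b$ is bounded, and that $\psi$ is bounded with bounded derivatives of order at most two within a fixed distance of the range of $\xi$. Then $\psi(\xi)$ has drift $D\psi(\xi)\,b$ with error $O(\eta)$.
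\end{lem}

\begin{proof}
We may assume that $\eta$ is smaller than the fixed distance, since otherwise the claim is trivial. Apply the ordinary chain rule to $\psi(\tilde\xi)$, and replace $\tilde\xi$ by $\xi$ in $\psi$ and $D\psi$.
\end{proof}

\begin{lem}[Barriers]\label{lem:barrier}
Let a scalar path $\xi$ have drift $b$ with error $\eta>0$ on an interval of length $T$, where $(2T+3)\eta<n^{-1/3}$. Let $\zeta$ be absolutely continuous, with $\xi\le\zeta+\eta$ initially. Suppose that $b\le\dot\zeta+\eta$ at almost every time at which $0<\xi-\zeta<n^{-1/3}$. Then $\xi<\zeta+(2T+3)\eta$ throughout.
\end{lem}

\begin{proof}
Suppose that $t$ is the first time at which the conclusion fails. Let $s$ be the supremum of the earlier times at which $\xi\le\zeta$, or the initial time if there are none. Jumps of $\xi$ have size at most $\eta$, so $\xi(s)-\zeta(s)\le\eta$. The hypothesis on $b$ applies on $(s,t)$. Hence $\xi(t)-\zeta(t)\le\eta+(T+1)\eta+T\eta$, a contradiction.
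\end{proof}

If $\eta$ is negligible and $T=L^{O(1)}$, then $(2T+3)\eta$ is negligible, so the lemma applies to $\xi$ and to $-\xi$. For crossing, use a lower barrier that is constant, or that rises linearly to $x_2$ and then stops. For contraction, use barriers at distance $x_0e^{-\int\lambda}$ from $I$, where $x_0$ is the initial distance. For growth, use $\zeta=x_0e^{2\int\lambda}$: if $\zeta<\xi<\zeta+n^{-1/3}$, then $\xi\le2\zeta$, and so $g\xi\le\dot\zeta$.

\section{CRNs that follow a polynomial vector field}\label{app:compile}

In this section we construct the CRN of Lemma~\ref{lem:compile} and prove (E1) and (E2).

Since $p$ points inward, there is an integer $\lambda\ge2$ such that $g(\theta,X)=X+p(\theta,X)/\lambda$ maps the compact set $\Sigma\times\calX$ into the interior of $\calX$. A \emph{sample} is a vector $(\ve_i,X')$, where $\ve_0=0,\ve_1,\dots,\ve_d$ are the vertices of $\Sigma$ and $X'$ is a vertex of $\calX$. A work state is a list $(v_1,\dots,v_D)$ of samples, one per slot.

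Write $Y=(\theta,X)$ for the variables of $g$. Define $\hat g(v_1,\dots,v_D)$ by replacing each monomial $Y_{l_1}\cdots Y_{l_r}$ of $g$ with the average of $v_{h_1}[l_1]\cdots v_{h_r}[l_r]$ over all choices of distinct slots $h_1,\dots,h_r$. If repeated slots were allowed, we would obtain $g$ evaluated at the mean of the samples. So $\hat g$ differs from that value by $O(1/D)$, and for large $D$ it takes all its values in the interior of $\calX$.

The reactions are as follows. For each ordered pair of molecules and each slot $h$, at rate $\lambda/n$ the first molecule replaces slot $h$ by a \emph{fresh sample} $(\ve_i,X')$. Here $i$ is the type of the second molecule, and $X'$ is a random vertex with independent coordinates whose mean is $\hat g$ of the second molecule's list. The second molecule is unchanged. Each possible $X'$ gives one reaction with a positive rational rate constant.

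For use in the next section, we also allow a \emph{push}. This is a predictable process $\vu(t)$, uniformly $o(1)$, that changes the mean of $X'$ to $\hat g+\vu/\lambda$. The CRN itself has $\vu=0$.

Let $E_j$ be $1/n$ plus the error of the concentration vector on $[j,j+1]$, measured against its mean field including the push. Define
\[
\eta_j=e^{-j}+\sum_{i=0}^je^{i-j}E_i,\qquad\eta_*=\sqrt{(\ln L)/n}.
\]
We have $E_j=O((f+1)/n+M_j)$, and $f/n$ and $n^{-1/2}$ are both at most $\eta_*$. A push does not change the total rate, so~\eqref{eq:mart} still holds. It gives
\begin{equation}\label{eq:eta}
\mathrm E[\eta_j]=O(\eta_*)\qquad\text{for }j\ge\ln n,
\end{equation}
with a constant that does not depend on the push.

Let $\iota$ be a map from a set of slots to coordinates. Let $\mu_\iota$ be the population average of $\prod_{h\in\operatorname{dom}\iota}v_h[\iota(h)]$. Let $Y(t)=(\tilde\theta(t),X(t))$ be the population average of the first slot. Put $\Phi_\iota=\mu_\iota-\prod_hY_{\iota(h)}$, which measures how far the slots are from being independent with a common mean.

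\begin{lem}\label{lem:follow}
On $[j,j+1]$, every $\Phi_\iota$ is $O(\eta_j)$, and $X$ has drift $p(\theta,X)+\vu$ with error $O(\eta_j)$.
\end{lem}

\begin{proof}
Let $\hat Y(t)$ be the mean of a fresh sample taken from a uniformly random molecule. Then $\mu_\iota$ has drift $\lambda\sum_h(\hat Y_{\iota(h)}\mu_{\iota\setminus h}-\mu_\iota)$ with error $O(E_j)$. In particular, $Y$ has drift $\lambda(\hat Y-Y)$. By the chain rule, $\Phi_\iota$ has drift
\[
\lambda\sum_{h\in\operatorname{dom}\iota}\bigl(\hat Y_{\iota(h)}\Phi_{\iota\setminus h}-\Phi_\iota\bigr)
\]
with error $O(E_j)$. Also $\Phi_\emptyset=0$.

Consider a bounded scalar path $\xi$ that on each $[j,j+1]$ has drift $-\lambda'\xi+O(\eta_j)$ with error $O(\eta_j)$, for a constant $\lambda'\ge2$. Passing to the smoothed path gives $|\xi(t)|\le e^{-2(t-j)}|\xi(j)|+O(\eta_j)$ on $[j,j+1]$. Since $\eta_i\le e^{j-i}\eta_j$ for $i\le j$, iterating gives $\xi=O(\eta_j)$ there. This applies to every $\Phi_\iota$, by induction on $|\operatorname{dom}\iota|$. It also applies to the coordinates of $\tilde\theta-\theta$, which has drift $-\lambda(\tilde\theta-\theta)$.

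By the definition of $\hat g$, its population average is therefore $g(\theta,X)+O(\eta_j)$. So the drift of $X$ is $\lambda(g(\theta,X)-X)+\vu+O(\eta_j)=p(\theta,X)+\vu+O(\eta_j)$.
\end{proof}

Apply~\eqref{eq:mart} with $y=\ln n$ and take a union bound. With probability $1-e^{-\Omega(\ln^2n)}$, we have $\eta_j=O(n^{-1/2}\ln n)$ for all $\ln n\le j\le T$. Lemma~\ref{lem:follow} with $\vu=0$ then gives (E1) and (E2).

\section{Escape bound for repelling sets}\label{app:escape}

In this section we prove (E3). We show that a push somewhat stronger than the adversary forces an escape, and that the noise imitates such a push with probability $L^{-O(1)}$.

\begin{lem}\label{lem:escape}
Let $U$ be repelling. There is an integer $j_1=O(\ln n)$ such that, for every initial configuration and every $f$-adversary, with probability at least $L^{-O(1)}$ we have $X(t)\notin U$ for some $t\le j_1$.
\end{lem}

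\begin{proof}
Let $\psi$, $A$, and $a_0$ be as in the definition of a repelling set. Put $j_0=\lceil\ln n\rceil$ and $j_1=j_0+1+\lceil(\ln n)/a_0\rceil$, and let $R$ be a large constant. From time $j_0$ apply the push
\[
\vu(t)=R^2\eta_*\nabla\psi_1(X(t-)).
\]
Stop it at the first time $t^*\ge j_0$ at which $X\notin U$, or $|\psi(X)|\ge R\eta_*$, or $t=j_0+1$. Let $\mathbf Q$ be the law of the pushed process and $\mathbf P$ the law of the CRN, with the adversary using the same strategy in both.

By~\eqref{eq:eta} and Markov's inequality, with $\mathbf Q$-probability at least $1/2$,
\begin{equation}\label{eq:quiet}
\sum_{j\ge j_0}e^{-a_0(j-j_0)}\eta_j=O(\eta_*),
\end{equation}
with a constant independent of $R$. Suppose that~\eqref{eq:quiet} holds and that $X\in U$ throughout $[j_0,j_1]$. We derive a contradiction.

By Lemmas~\ref{lem:chain} and~\ref{lem:follow}, the path $\xi=\psi(X)$ has drift $A\xi+D\psi\,\vu$ with error $O(\eta_j)$ on $[j,j+1]$. If $|\xi|<R\eta_*$ throughout $[j_0,j_0+1]$, then $\xi_1$ increases there by at least $(a_0^2R^2-O(R))\eta_*$. For large $R$ this exceeds $2R\eta_*$, which is impossible. Hence $|\xi(t^*)|\ge R\eta_*$.

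After $t^*$ there is no push. On a subinterval $[s,t]$ of $[j,j+1]$, the smoothed path satisfies $\frac{d}{dt}\tilde\xi=A\tilde\xi+O(\eta_j)$. Therefore
\[
|\xi(t)|\ge e^{a_0(t-s)}|\xi(s)|-O(\eta_j).
\]
Iterating and using~\eqref{eq:quiet}, we get $e^{-a_0(j_1-t^*)}|\xi(j_1)|\ge(R-O(1))\eta_*\ge\eta_*$ for large $R$. Thus $|\xi(j_1)|\ge n\eta_*\ge\sqrt n$, contradicting the boundedness of $\psi$. So the event $\mathcal E$ that $X$ is outside $U$ at some time up to $j_1$ has $\mathbf Q(\mathcal E)\ge1/2$.

Now fix $R$. The push multiplies the rate $r_h$ of each possible transition $h$ by a factor $1+\beta_h$. Here $\beta_h=O(\eta_*)$, because the probabilities of the vertices $X'$ are bounded away from zero. Let $\mathcal L$ be the likelihood ratio of $\mathbf Q$ with respect to $\mathbf P$. It is the product of the factors $1+\beta_h$ over the transitions that occur, times $\exp(-\int\sum_hr_h\beta_h)$. The process $\mathcal L^2\exp(-\int\sum_hr_h\beta_h^2)$ is the likelihood ratio for the factors $(1+\beta_h)^2$, so it has $\mathbf P$-expectation $1$. The total rate is $O(n)$ and the push lasts at most one unit of time. Hence
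\[
\mathrm E_{\mathbf P}[\mathcal L^2]\le\exp(O(n\eta_*^2))=L^{O(1)}.
\]
By the Cauchy--Schwarz inequality, $\mathbf P(\mathcal E)\ge\mathbf Q(\mathcal E)^2/\mathrm E_{\mathbf P}[\mathcal L^2]\ge L^{-O(1)}$.
\end{proof}

The lemma applies afresh at every integer time, conditionally on the past. So for a suitable $\Delta=L^{O(1)}$, repeated trials show that $X$ remains in $U$ throughout $[j,j+\Delta-1]$ with probability at most $e^{-\ln^2n}$. A union bound over the integers $j\le T$ and over the finitely many repelling sets gives (E3). This completes the proof of Lemma~\ref{lem:compile}.\qed

\end{document}
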